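\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\Kinf}{K_{\aleph_0}}
\newcommand{\sm}{\setminus}
\newcommand{\cG}{\mathcal G}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}

\title{Andreae's Ubiquity Conjecture and well-quasi-ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a graph $H$ \emph{ubiquitous} if arbitrarily many disjoint $H$-minors in a graph force infinitely many. Andreae conjectured that connected locally finite graphs are ubiquitous. We prove that this holds if and only if the locally finite graphs are well-quasi-ordered by minors. Without connectedness we find the exact threshold: locally finite outerplanar graphs are ubiquitous, but some subcubic graph of tree-width two is not. We do not decide Andreae's conjecture itself.
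\end{abstract}

\head{Introduction.}
A graph $H$ is \emph{ubiquitous} if any graph with $n$ disjoint $H$-minors for all $n$ has infinitely many. Andreae \cite{A02} turned an antichain of uncountable graphs into a graph that is not ubiquitous, and conjectured that all connected locally finite graphs are ubiquitous. After Halin's theorem for the ray \cite{H65} and Andreae's own results \cite{A13}, Bowler, Elbracht, Erde, Gollin, Heuer, Pitz and Teegen confirmed this for large classes, including connected locally finite graphs of finite tree-width \cite{U2,U3}. Carmesin \cite{C} showed that connectedness cannot be dropped. His example is non-planar, and he left the connected case open.

Well-quasi-ordering is a tool in \cite{A13,U3}. We show that it is exactly what the connected case needs. All graphs below are countable; this is no restriction on the host graphs.

\begin{thm}\label{main}
The following are equivalent.
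\begin{enumerate}
\item[(i)] Every connected locally finite graph is ubiquitous.
\item[(ii)] The locally finite graphs are well-quasi-ordered by minors.
\item[(iii)] The locally finite graphs are better-quasi-ordered by minors.
\end{enumerate}
\end{thm}

Statement (ii) is the locally finite case of a conjecture of Thomas \cite{T}. By (iii), Andreae's conjecture implies that the finite graphs are better-quasi-ordered, a well-known open problem; see \cite{G,P}. Our second theorem is unconditional. It makes Carmesin's counterexample planar, and shows how far one can go.

\begin{thm}\label{threshold}
Let $\mathcal C$ be a minor-closed class of finite graphs whose excluded minors are $2$-connected. The locally finite graphs with all finite subgraphs in $\mathcal C$ are all ubiquitous if and only if $\mathcal C$ contains only outerplanar graphs. Otherwise there is a planar counterexample with two components.
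\end{thm}

Both of our constructions use Carmesin's idea of forcing a model to touch the two sides of a grid. The gadgets for Theorem~\ref{threshold} come from Halin's obstructions to accumulation-free drawings \cite{H66}. Concentrating at an end, rerouting rays, and preparing a rerouting in advance are ideas from \cite{U1,U2,U3}. Lemma~\ref{bqo}(b) adapts an encoding that Georgakopoulos \cite{G} used for rayless graphs.

We write $A\preceq B$ if $A$ is a minor of $B$, and use two standard facts.
\begin{itemize}
\item[(B)] In a model of a $2$-connected graph, the edges between branch sets lie in one block of the host. Intersecting the branch sets with that block gives a model.
\item[(L)] If $H$ is locally finite and $G$ has arbitrarily many disjoint $H$-minors, then so does a locally finite subgraph. (For each $n$, take $n$ disjoint locally finite models avoiding the first $n$ vertices.)
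\end{itemize}

\head{The planar construction.}
Let $X$ be $K_4$ or $K_{2,3}$. Its \emph{terminals} are its vertices of minimum degree, and one of them is the \emph{exit}. At two other terminals attach, by an edge each, subcubic trees with $a$ and $b$ ends. At the remaining terminal, if any, attach a ray. Call the result $X_{a,b}$.

Let $I$ consist of $X_{3,1}$ and $X_{2,2}$ with their exits joined by an edge. Let $H$ be the disjoint union of $I$ and a subcubic tree with infinitely many ends. Obtain $G$ from the half-grid $\mathbb Z\times\mathbb N$ by joining each $(x,0)$ to the exit of its own copy of $X_{3,1}$ if $x<0$, and of $X_{2,2}$ if $x\ge0$.

\begin{lem}\label{arc}
Every model of $I$ in $G$ contains a path of the half-grid from some $(x,0)$ with $x<0$ to some $(y,0)$ with $y\ge0$.
\end{lem}

\begin{proof}
Apply (B) to one of the two copies of $X$ in $I$. Its terminals start disjoint rays of $I$ that otherwise avoid it. If its block is the half-grid, these rays join the branch sets of the terminals disjointly to the boundary of a large box. A new vertex adjacent to that boundary then gives a planar graph with a $K_5$- or $K_{3,3}$-minor.

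So the block is an attached copy of $X$, with one vertex in each branch set. The other half of $I$ contains an $X$-minor, so it is modelled beyond the exit. Hence the exit lies in the branch set of the exit, and each attached tree is modelled inside an attached tree. Counting disjoint rays shows that $X_{3,1}$ lands in a copy of $X_{3,1}$, and $X_{2,2}$ in a copy of $X_{2,2}$. The model joins these two copies through the half-grid.
\end{proof}

\begin{prop}\label{planar}
The graph $G$ has arbitrarily many disjoint $H$-minors, but not infinitely many.
\end{prop}

\begin{proof}
Use $n$ nested arcs for $n$ copies of $I$. What remains contains a half-grid, which has every locally finite forest as a minor (see the next proof).

Infinitely many disjoint models of $I$ contain infinitely many disjoint paths as in Lemma~\ref{arc}. Deleting these paths leaves only finite components of the half-grid. So each remaining component of $G$ has only finitely many disjoint rays, and contains no model of the tree.
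\end{proof}

\begin{prop}\label{outer}
Every locally finite graph $H$ without a $K_4$- or $K_{2,3}$-minor is ubiquitous.
\end{prop}

\begin{proof}
Let $G$ be locally finite with arbitrarily many disjoint $H$-minors. Suppose first that some end of $G$ contains infinitely many disjoint rays. Halin's grid theorem \cite{H65} gives disjoint rays $W_1,W_2,\dots$ in that end, with infinitely many disjoint $W_i$--$W_{i+1}$ paths avoiding the other $W_j$, for each $i$. We grow branch sets along finitely many of these rays at a time. The connecting paths let us shift such strands, start or duplicate a strand, and join neighbouring strands.

A $2$-connected block of $H$ is a tree of induced cycles glued along edges, with at most two cycles on each edge. By local finiteness, each of its vertices is incident with an edge on just one cycle. So each component of $H$ arises from a vertex by adding pendant edges and adding paths between the ends of edges, each edge being used at most once. Keep a strand for each vertex and two neighbouring strands for each unused edge. Then both operations can be carried out. Interleaving them gives infinitely many disjoint $H$-minors.

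Now suppose that $G$ has no such end. Graphs of tree-width at most two are well-quasi-ordered \cite{T}, so the components of $H$ form finitely many directed sets. In each choose an increasing cofinal sequence that is constant or consists of distinct components. The terms of each sequence have disjoint connected models in $G$; for constant sequences this is the ubiquity theorem of \cite{U3} quoted above. It suffices to thin out these sequences of models until they are mutually disjoint.

If this fails for two sequences $(M_s)$ and $(M'_t)$, then by Ramsey's theorem and symmetry we may assume that $M_s$ meets $M'_t$ whenever $s<t$. A subsequence of $(M'_t)$ converges to an end, and every $M_s$ contains a ray in that end. This is a contradiction.
\end{proof}

The blocks of the graph $H$ in Proposition~\ref{planar} are edges and copies of $X$. So Propositions~\ref{planar} and~\ref{outer} prove Theorem~\ref{threshold}. For $X=K_{2,3}$ that graph is subcubic and has tree-width two.

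\head{Markers.}
For Theorem~\ref{main} we must pin down vertices of a model without creating infinite degrees.

\begin{lem}\label{marker}
For every graph $U$ without a $\Kinf$-minor there is a locally finite, $2$-connected, non-planar graph $J\not\preceq U$ that does not contain two disjoint $J$-minors.
\end{lem}

\begin{proof}
Consider the finite sequences of models of $K_5,K_6,\dots,K_n$ in $U$ with finite branch sets, each model extending the previous one. They form a countable tree without an infinite branch. Let $\tau$ be a countable rooted tree without an infinite branch and of larger rank. For each node of depth $n$ take the Cartesian product of $K_{n+5}$ with a ray. Match its $i$-th layer into the first layer of the product of its $i$-th child.

The resulting graph $V$ is locally finite and $2$-connected. Its ends have finite degree, so it has no $\Kinf$-minor. Following the products and matchings from the root gives each node of $\tau$ a sequence of clique models in $V$, extending the sequences of its ancestors. A model of $V$ in $U$ with finite branch sets would therefore map $\tau$ into the first tree, preserving the strict order. So $V\not\preceq U$.

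Now take a one-way infinite ladder, and attach such a graph $V_n$ to its $n$-th rung by two disjoint edges. Choose $V_1\not\preceq U$ and $V_{n+1}\not\preceq J_n$, where $J_n$ is the part up to the $n$-th rung, including $V_n$. Call the result $J$. If a model of $J$ in $J$ misses a vertex of the $n$-th rung, then by (B) its edges between branch sets lie in $J_n$ or beyond that rung. The first is impossible, and the second holds for only finitely many $n$. So every model contains the vertices of almost all rungs.
\end{proof}

If $F$ has marked vertices, obtain $F^J$ by joining each of them to its own copy of $J$, its \emph{marker}.

\begin{lem}\label{marks}
Let $F,F'$ be connected marked graphs. Suppose that no block of $F'$ has a $J$-minor, and that each marked vertex of $F$ lies on a cycle with two others. Then every model of $F^J$ in $F'^J$ contains a model of $F$ in which the branch set of each marked vertex contains a marked vertex.
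\end{lem}

\begin{proof}
By (B), distinct markers are modelled in distinct markers. Suppose that the marker $J_v$ at $v$ goes to the marker at $v'$. There are two paths from $J_v$ to other markers that share only vertices of $J_v+v$. The branch sets along each path contain $v'$. So $v'$ lies in the union of the branch sets of $J_v+v$, which we take as the branch set of $v$.
\end{proof}

Fix countably many connected locally finite graphs without $\Kinf$-minors, called \emph{labels}, and choose $J$ for their disjoint union. Let $F$ be a connected planar graph in which some vertices $v$ have a label $A_v$. At each such $v$ glue on a $K_5$ with vertices $v,a,c_1,c_2,c_3$. Join $a$ to a fixed vertex of a copy of $A_v$, and give $c_1,c_2,c_3$ markers. Call the result $F^*$.

\begin{lem}\label{gadget}
Suppose that $F$ has at least two labelled vertices, that none of them is a cutvertex, and that every edge lies on a path between two of them. Then every model of $F^*$ in $F'^*$ contains a model of $F$ in $F'$ in which the branch set of each labelled $v$ contains a labelled $v'$ with $A_v\preceq A_{v'}$.
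\end{lem}

\begin{proof}
Apply Lemma~\ref{marks}, and then (B) to the $K_5$ at $v$. Its block is non-planar, and three disjoint branch sets join that block to marked vertices. So the block lies neither in a label nor in a marker. Hence it is the $K_5$ at some $v'$, with one vertex in each branch set.

The graph $F-v$ with its other copies of $K_5$ is connected and has a marked vertex. So it is modelled beyond $v'$, and $v'$ lies in the branch set of $v$. The branch set containing the vertex $a$ of the host contains no marked vertex, so it is that of $a$. Thus $A_v$ is modelled in $A_{v'}$.

Finally, a path of $F$ between labelled vertices yields a path between two vertices of $F'$, and this path stays in $F'$. So intersecting the branch sets with $F'$ gives a model of $F$.
\end{proof}

\begin{lem}\label{bqo}
(a) If the connected locally finite graphs are not well-quasi-ordered, they contain an infinite antichain. (b) If they are well-quasi-ordered, then (iii) holds.
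\end{lem}

\begin{proof}
(a) Take $A_1,A_2,\dots$ with $A_i\not\preceq A_j$ for $i<j$. After discarding $A_1$, no term has a $\Kinf$-minor. Let $F_i$ be a cycle of length $i+2$ with all vertices labelled $A_i$. If $F_i^*\preceq F_j^*$, then $i\le j$ and $A_i\preceq A_j$ by Lemma~\ref{gadget}, so $i=j$.

(b) Let $Q$ be the class of connected locally finite graphs without a $\Kinf$-minor. Extend its order to the hereditarily countable non-empty sets over $Q$: put $x\le y$ if each member of $x$ is below a member of $y$, where an element of $Q$ counts as its own only member. By \cite[Theorem 3.45]{P}, $Q$ is better-quasi-ordered if these sets are well-quasi-ordered.

For $x\in Q$ let $T(x)$ be a single vertex labelled $x$. For a set $x$, take a ray and join each of its vertices to the first vertex of a tree $T(x')$, using each $x'\in x$ infinitely often. We claim that a model of $T(x)$ in $T(y)$ respecting labels as in Lemma~\ref{gadget} gives $x\le y$.

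We use induction; the case that $x$ or $y$ lies in $Q$ is immediate. Otherwise at most two of the attached trees have models meeting the ray of $T(y)$, as among three the middle one would separate the others. So each $T(x')$ has a model in some $T(y')$, and $x\le y$. Lemma~\ref{gadget}, applied to the graphs $T(x)^*$, now shows that $Q$ is better-quasi-ordered. So are the countable sequences over $Q$ \cite{NW}, and graphs with a $\Kinf$-minor lie above all graphs. This gives (iii).
\end{proof}

\head{The connected construction.}
Let $A_1,B_1,A_2,B_2,\dots$ be an antichain of connected locally finite graphs. We use them as labels. Put
\[
w_1=2,\qquad w_{k+1}=2kw_k+1,\qquad q_k=(k+1)w_{k+1}^2,\qquad m_k=2kq_k .
\]
A \emph{staircase} is the subgraph of the grid on the vertices $(t,a)$ with $t\ge1$ and $1\le a\le\ell_t$, for non-decreasing row lengths $\ell_t$.

The rows of the staircase $S$ come in \emph{levels}. Level $k$ has $2m_k$ rows of length $w_k$, whose first vertices are labelled alternately $A_k$ and $B_k$. These vertices are paired by $m_k$ disjoint edges, the \emph{links} of level $k$. Note that any $w_k$ labelled vertices of level $k$ start disjoint rays avoiding the earlier levels.

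The staircase $\Phi$ has $\ell_t=t+1$. Its labelled vertices, called \emph{sites}, lie in special rows, which are grouped as follows.
\begin{itemize}
\item For $n\ge1$ and $k\ge3n$, \emph{batch} $(n,k)$ has $2m_k$ special rows. In the odd ones, label with $A_k$ the positions $1,w_k+1,\dots,(n-1)w_k+1$. In the even ones, label with $B_k$ the same positions among the last $nw_k$ vertices. The batches are ordered by $k-2n$, and then by $n$.
\item Just before batch $(n,3n)$ comes \emph{head} $n$, consisting of $n$ runs. Each run has a special row for each row of $S$ of level less than $3n$. The first vertex of the special row gets the label of that row.
\end{itemize}
Leave $2nw_k$ ordinary rows before each special row, where $k=3n$ for heads. Observe that batch $(n',k+1)$ precedes batch $(n,k)$ whenever $n'>n$.

\begin{prop}\label{connected}
The connected locally finite graph $S^*$ is not ubiquitous.
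\end{prop}

\begin{proof}
To find $n$ disjoint models in $\Phi^*$, start one in each run of head $n$, with the earlier ones passing on its right. Continue them side by side through the batches $(n,k)$, using alternately the first and the last $nw_k$ vertices of the special rows. The ordinary rows allow the necessary shifts.

Suppose that there are infinitely many disjoint models. Lemma~\ref{gadget} gives disjoint models of $S$ in $\Phi$ in which each labelled vertex has a site with its label in its branch set. Fix these sites.

The label $A_1$ occurs only in the first column. So each model contains a ray starting there, which separates the earlier vertices of that column from the later ones. Hence each model $M$ has only finitely many vertices in the first column. For large $k$, therefore, the sites of level $k$ of $M$ lie in batches.

Call $n$ \emph{heavy} for $(M,k)$ if more than $q_k$ links of level $k$ have their $A_k$-site in batch $(n,k)$. For large $k$, the heavy numbers account for at least $m_k/2$ links.

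Let $k$ be large for $M$, let $n$ be heavy for $(M,k)$, and let $n'$ be heavy for $(M',k+1)$, where possibly $M'=M$. We claim that $n'\le n$. Suppose not. The \emph{leg} of a site is the path along its row to the first vertex for an $A$-site, and to the last vertex for a $B$-site. Choose $w_{k+1}$ of the $A_{k+1}$-sites of $M'$ in batch $(n',k+1)$. Their legs have at most $q_k$ vertices in total. So some link of $M$ with its $A_k$-site in batch $(n,k)$ has branch sets avoiding these legs.

The branch sets and the two legs of this link contain a path across $\Phi$. It starts later in the first column than the chosen legs and avoids them, so it separates the chosen sites from infinity. These sites start $w_{k+1}$ disjoint rays in $M'$ that avoid the branch sets of the link. Each must meet one of the two legs of the link, which have at most $2kw_k<w_{k+1}$ vertices. This proves the claim.

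Fix $M$, a large $k_0$, and a heavy $n$ for $(M,k_0)$. By the claim and induction, all heavy numbers for $(M',k)$ are at most $n$, for every $M'$ and all $k>k_0$. So for large $k$ each model uses at least $m_k/2$ of the at most $n^2m_k$ sites labelled $A_k$ in the batches $(1,k),\dots,(n,k)$. Thus there are at most $2n^2$ models, a contradiction.
\end{proof}

With Lemma~\ref{bqo}, this shows that (i) implies (iii). Clearly (iii) implies (ii).

\head{Ordering the rays.}
From now on assume (ii), and let $H$ be connected and locally finite. Call a graph \emph{rich} if it has arbitrarily many disjoint $H$-minors. Suppose for a contradiction that $G$ is rich but does not have infinitely many. By (L) we may take $G$ locally finite. It has no $\Kinf$-minor.

A \emph{copy} is a connected subgraph with an $H$-minor. We cannot delete copies forever and stay rich, so we may assume that $G-M$ is not rich for any copy $M$. Then for finite $X$ exactly one component of $G-X$ contains a copy. This component is rich and meets every copy. Choose finite sets $X_n$, with such components $C_n$, so that $X_{n+1}\cup C_{n+1}\subseteq C_n$ and $\bigcap_nC_n=\emptyset$.

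A set or subgraph is \emph{bounded} if it avoids some $C_n$. It may still be infinite. From now on \emph{ray} means unbounded ray; these rays form an end. By K\H onig's lemma every unbounded connected subgraph contains a ray, and in particular every copy does. Menger's theorem holds for rays starting in a finite set: apply it to each $X_n$, and apply K\H onig's lemma to the finitely many ways in which the paths can visit $X_1\cup\dots\cup X_m$. By Halin's theorems \cite{H65} there are rays $W_1,W_2,\dots$ as in the proof of Proposition~\ref{outer}.

A \emph{tuple} is a finite sequence of disjoint rays. A tuple $\cT$ is a \emph{rerouting} of $\cR$ \emph{after} $B$ if corresponding rays share an initial segment beyond which neither meets $B$. Write $\cR\sim\cS$ if after every bounded set $\cR$ has a rerouting whose $i$-th ray shares a tail with that of $\cS$, for all $i$.

The weak linking lemma \cite[Lemma 4.3]{U1} says that a tuple can be rerouted after any finite set onto any equally long tuple, in some order. Applying it inside the $C_n$ gives $\cR\sim\pi\cS$ for some permutation $\pi$. The relation $\sim$ is transitive and respects permutations and subtuples. It is symmetric because permutations have finite order. Moreover:
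\begin{itemize}
\item[(R)] For each $\cR$ there is a bounded $B$ such that all reroutings of $\cR$ after $B$ are equivalent to $\cR$.
\end{itemize}
Indeed, let $B$ contain a witness for each $\pi$ with $\cR\not\sim\pi\cR$. A rerouting after $B$ can be rerouted further onto some $\pi\cR$ equivalent to it, and then $\cR\sim\pi\cR$.

A $k$-tuple is \emph{ordered} if it is equivalent to $(W_1,\dots,W_k)$. All increasing tuples of the $W_i$ are ordered, and hence so are subtuples of ordered tuples. Every finite family of disjoint rays has an ordering.

A \emph{scheme} is a graph with a finite list of its vertices, repetitions allowed. A \emph{realisation} consists of a bounded \emph{used} subgraph containing a model of that graph, and an ordered tuple of \emph{strands}, one for each entry of the list. Each strand starts in the branch set of its entry and otherwise avoids the used subgraph. Every realisation can be extended, through unused vertices, to perform the following \emph{moves}:
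\begin{itemize}
\item delete an entry;
\item insert a new isolated vertex anywhere in the list;
\item join or identify the vertices of two consecutive entries.
\end{itemize}
For this, reroute the strands onto suitable $W_i$ and use a $W_i$--$W_{i+1}$ path. So we can also duplicate an entry, insert a \emph{cup} (a new vertex listed twice in succession), and \emph{cap} two consecutive entries (identify their vertices and delete both entries). An infinite sequence of extensions yields a model of the limit graph.

Let $\Pi_n$ be the group of permutations that keep ordered $n$-tuples ordered. The pattern of any subsequence of a member of $\Pi_n$ lies in the corresponding $\Pi_k$. These groups are not all symmetric groups, as otherwise we could permute the list freely and build $\Kinf$. Atkinson and Beals \cite{AB} (see also \cite[Theorem 3.1]{Le}) classified such sequences of groups. For all large $n$, one fixed description among the following applies to $\Pi_n$:
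\begin{itemize}
\item the group of rotations;
\item the group permuting the first $a$ positions among themselves and the last $b$ among themselves, and fixing the rest;
\item one of these extended by the reversal, with $a=b$ in the second case.
\end{itemize}
Reading off this list, we get a number $r$ with the following properties.
\begin{itemize}
\item[(O1)] Any finite family of disjoint rays containing an ordered tuple of length at least $2r$ has an ordering that induces this tuple, up to permuting its first $r$ entries and its last $r$ entries.
\item[(O2)] If an entry of an ordered tuple has at least $r$ entries on each side, then moving it elsewhere gives a tuple that is not ordered.
\item[(O3)] Either rotations of ordered tuples are ordered, or the middle entry of an ordered tuple of odd length greater than $2r$ is the middle entry in every ordering.
\end{itemize}
We use (O2) in the following form.
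\begin{itemize}
\item[(N)] Let $x$ have more than $r$ entries on each side in an ordered tuple $O$, and let $y$ be another entry. If replacing $x$ by $y$ in $O-y$ gives an equivalent tuple, then $y$ is next to $x$.
\end{itemize}
Indeed, otherwise moving $y$ would turn that tuple into the ordered tuple $O-x$. The hypothesis on $y$ holds whenever infinitely many disjoint $x$--$y$ paths avoid the other entries.

A \emph{society} is a graph with a finite sequence of distinct \emph{roots}. It is \emph{$m$-available} if every realisation with at most $m$ strands can be extended by a new disjoint copy of it, with its roots inserted consecutively at any prescribed place in the list. It is \emph{available} if this holds for all $m$. Availability survives cyclic shifts of the roots: insert the society inside a cup, and cap its first root with the left half of the cup.

A \emph{cross} consists of disjoint $x_1$--$x_3$ and $x_2$--$x_4$ paths, for roots $x_1,x_2,x_3,x_4$ in this order. The cross formed by two edges is not $(2r+2)$-available. Otherwise insert it after the two middle strands of $2r+2$, and cap these with $x_1$ and $x_2$. This exchanges them after any bounded set, contrary to (R) and (O2).

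\head{Lanes.}
Let $\cG$ be a finite family of disjoint rays. The rays of $G-\bigcup\cG$ lie in finitely many ends of that graph. To see this, order $\cG$ together with rays from distinct ends. Each of the latter is joined to a member of $\cG$ by infinitely many disjoint paths avoiding the other entries. By (N) it is next to that member, or among the first or last $r+1$ entries. So for large $n$ the rays in each component of $C_n-\bigcup\cG$ lie in a single end of that component. Call the unbounded components \emph{gaps} of $\cG$.

A \emph{lane} of \emph{depth} $d\ge2r+6$ is an ordered tuple $(L,Q,R)$, where $Q$ is a ray and $|L|,|R|\ge d+r$, together with a gap $\Lambda$ of $L\cup R$ containing a tail of $Q$. Let $L^-$ and $R^-$ consist of the $d$ entries on either side of $Q$. By (O1) and (N), every finite family of disjoint rays in $\Lambda$ has an order $\cT$ for which $(L^-,\cT,R^-)$ is ordered. By (O2) this \emph{lane order} is unique.

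Fix a tuple $\cZ$ in $\Lambda$, in lane order, as long as possible subject to $|\cZ|\le d$. Delete from $\Lambda$ a bounded set that meets each ray of $\cZ$ in a non-empty initial segment, and let $Z$ be the set of last vertices of these segments. The unbounded component, together with $Z$ and the edges from $Z$ to it, is a \emph{tail} of the lane.

Let $P$ be a bounded subgraph of a tail. An \emph{access} to a sequence of vertices of $P$ consists of disjoint paths and rays in the tail that start at these vertices and otherwise avoid $P$. We require that the first few, possibly none, are paths ending in $Z$ in decreasing order, and that the rest are rays in lane order. A society \emph{occurs} in the tail if it has a bounded model there, with an access to vertices in the branch sets of its roots.

\begin{lem}\label{occur}
If a society with $w$ roots occurs in tails avoiding any given bounded set, then it is $(d-w)$-available.
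\end{lem}

\begin{proof}
We may assume that the paths of the access always end on the same subtuple $\cZ'$ of $\cZ$. Insert $|\cZ'|$ nested cups at the prescribed place. Reroute their right halves onto $\cZ'$, the strands to the left of these onto $L^-$, and those to the right onto $R^-$. Take an occurrence in a tail beyond the used subgraph and beyond this rerouting. Follow $\cZ'$ and the paths of the access to the model. The left halves of the cups and the rays of the access are the required new strands.
\end{proof}

So there is a tail in which no cross occurs. Until the end of the proof of the next lemma we write $\Lambda$ for this tail, and $Z$ for its initial set.

A graph $T$ is \emph{constructible} from a list $S$ of its vertices if it is the limit of a sequence of moves and insertions of available societies, starting from the edgeless scheme on $S$. We say that a property holds \emph{far out} if it holds for all the objects in question that avoid some bounded set.

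\begin{lem}\label{pieces}
The lane has a family of bounded connected societies, called \emph{pieces}, with the following properties.
\begin{itemize}
\item[(P1)] For each tail, far out any at most $d$ roots of a piece have an access in that tail, in some cyclic shift of their order. In particular, far out the pieces have no cross.
\item[(P2)] Suppose that far out all pieces are available. Then for each bounded $B$ the gap is an edge-disjoint union of a bounded graph $K$ and a graph $T$ avoiding $B$ such that $S=V(K)\cap V(T)$ is finite, $S$ starts disjoint rays in $T$, and $T$ is constructible from $S$ in the lane order of these rays.
\end{itemize}
\end{lem}

\begin{proof}
The part of the gap outside $\Lambda$ goes into $K$, so we add it and its neighbours to $B$.

If $|\cZ|<d$, Menger's theorem gives separators $S_1,S_2,\dots$ tending to infinity, each consisting of one vertex from each ray of $\cZ$. Choose them so sparsely that the part between $S_j$ and $S_{j+1}$ is connected. These parts are the pieces, with roots $S_j$ in reverse order followed by $S_{j+1}$. The rays of $\cZ$ provide the accesses. For (P2), insert each piece to the right of the current entries and apply nested caps. So assume that $|\cZ|=d$.

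The \emph{boundary} $\partial Y$ of an edge set $Y$ consists of the vertices of $Y$ that lie in $Z$ or are incident with an edge outside $Y$. Its \emph{order} is $\lambda(Y)=|\partial Y|$. We have the usual inequalities
\begin{align*}
\lambda(Y\cap Q)+\lambda(Y\cup Q)&\le\lambda(Y)+\lambda(Q),\\
\lambda(Y\sm Q)+\lambda(Q\sm Y)&\le\lambda(Y)+\lambda(Q).
\end{align*}
A bounded set of finite order is \emph{linked} if no bounded superset has smaller order. By Menger's theorem its boundary, suitably listed, then has an access.

\medskip\noindent\emph{Step 1: planarity.}
Let $N$ be a vertex set in a graph. An \emph{$N$-bridge} is an edge with both ends in $N$, or a component of the graph minus $N$ together with its edges to $N$. Let $I(N)$ be the incidence graph between $N$ and the non-empty sets of attachments of a common $N$-bridge. The Two Paths Theorem \cite{RS}, \cite[Theorem 1.3]{KTW} gives, for a finite society without a cross, a set $N$ containing the roots such that each $N$-bridge has at most three attachments and $I(N)$ can be drawn in a disc with the roots on the boundary in order. By compactness this holds for countable societies too, with a drawing for each finite subgraph of $I(N)$.

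For large $n$ let $Y_n$ be a linked set containing all edges not inside $C_n$. With its boundary listed as an access it has no cross, so we get a set $N_n$. Pass to a subsequence along which $N_n$ converges pointwise to a set $N$ of \emph{nodes}. Each $N$-bridge of $\Lambda$ has at most three attachments, since four would be witnessed by a finite tree. Likewise each finite subgraph of $I(N)$ lies in $I(N_n)$ for large $n$. The $N$-bridges are bounded: an unbounded one would contain four disjoint rays and a finite tree joining them, giving an $N_n$-bridge with four attachments.

A \emph{cell} is the union of all $N$-bridges with a given set of attachments. Let $\Sigma\subseteq I(N)$ be the incidence graph of cells and nodes. Disjoint paths between nodes of $\Lambda$ give disjoint paths in $\Sigma$ and conversely, so Menger's theorem applies to sets of cells. From now on all edge sets are sets of cells, including the supersets in the definition of `linked'. Only finitely many cells meet any $X_n$, so the cells meeting a bounded set lie in a bounded set of finite order. The drawings of the $I(N_n)$ give:
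\begin{itemize}
\item[(D)] Given a finite subgraph of $\Sigma$ and finitely many accesses starting at nodes, we can draw this subgraph in a disc, together with paths that follow the members of the accesses to the boundary. Each access reaches the boundary in its order.
\end{itemize}
Here a path passes through the vertices of $N_n$ on the member it follows, and through two-element sets of them. A ray is followed until it first meets $\partial Y_n\sm Z$. Continuing along the access to $\partial Y_n$ gives a rerouting, so for large $n$ the order is correct by (R).

\medskip\noindent\emph{Step 2: solid sets.}
A non-empty linked set $Q$ is \emph{solid} if it has no partition into two sets of smaller order. Then any two disjoint sets $A,A'\subseteq\partial Q$ of equal size are joined by $|A|$ disjoint paths in $Q$ that avoid the rest of $\partial Q$. Otherwise a separator of size less than $|A|$ would give such a partition.

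Given a finite family of disjoint solid sets and a bounded set $Y$ of finite order, there is another such family that covers $Y$ and has each old member inside a new one. We use induction on $\lambda(Y)$. For each old member $Q$, one of $Q\cap Y$ and $Q\sm Y$ has order at least $\lambda(Q)$. So we may replace $Y$ by $Y\cup Q$ or $Y\sm Q$ without raising its order. If now $Y$ has a bounded superset of smaller order, or a partition into two sets of smaller order, we apply induction. Otherwise $Y$ is empty or solid, and it replaces the old members inside it.

Cover larger and larger bounded sets in this way. Put two cells in the same \emph{class} if they eventually lie in a common member. Each bounded set meets finitely many classes, and bounded classes are solid. An unbounded class $W$ is the union of a chain $Q_1\subseteq Q_2\subseteq\cdots$ of solid sets, and each bounded subset of $W$ lies in one of them.

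If $\partial W$ is finite, then $W$ contains all but a bounded part of $\Lambda$, so each ray of $\cZ$ meets $\partial W$. Thus $|\partial W|\ge d$ in any case. Discarding initial terms of the chain, we may assume that $d$ vertices of $\partial W$ have all their cells from $W$ in $Q_1$. Call these vertices \emph{finished}.

\medskip\noindent\emph{Step 3: the pieces.}
A bounded set $P$ of finite order is \emph{$d$-linked} if any at most $d$ vertices of $\partial P$, suitably listed, have an access. Its \emph{components} are those of its incidence graph minus $\partial P$. The pieces are the non-empty $d$-linked sets $P$ all of whose components are adjacent to all of $\partial P$. Their roots are their boundary vertices. Grouping components by their neighbourhoods splits every $d$-linked set into finitely many pieces.

A \emph{core} of a piece is a finite connected subgraph of a component that is adjacent to all roots. Contracting a core in a drawing from (D) gives a cyclic order on the roots, and every access included in the drawing respects it. Fix an access for each triple of roots and always include these. Then the cyclic order does not depend on the drawing, and every access respects it. We list the roots in this order.

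To prove (P1), let $\Lambda'$ be a tail with initial set $Z'$. Choose $d$ disjoint finite connected subgraphs $F_i$ of $\Lambda'-Z'$, each separating $Z'\cup(\Lambda-\Lambda')$ from infinity. Let $P$ be a piece beyond all of them, and beyond the initial segments of $\cZ$ that meet them. Choose $w\le d$ roots.

Suppose that fewer than $w$ vertices separate these roots from $Z'$ and from infinity, in $\Lambda'$ minus the other vertices of $P$. They miss some $F_i$, some ray of $\cZ$, and some member of an access to these roots in $\Lambda$. This member cannot stay in $\Lambda'-Z'$, so it first meets $F_i$. From there we reach $Z'$ along the ray of $\cZ$, a contradiction. So there is an access in $\Lambda'$. It extends along $\cZ$ to an access in $\Lambda$, and so respects the cyclic order.

\medskip\noindent\emph{Step 4: a partition into pieces.}
For (P2), enlarge $B$ so that all pieces avoiding it are available, $B$ contains $Z$ and its neighbours, and $(B\cap\Lambda)-Z$ is connected. Let $Y^0$ contain all cells meeting $B$ and be a finite union of bounded classes and terms of chains. Let $Y$ be a bounded superset of $Y^0$ of least order. Then $Y$ is linked, and by Menger's theorem there are disjoint paths in $Y\sm Y^0$ from all of $\partial Y$ to $\partial Y^0$.

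For each class let $Q'$ be the class itself if it is bounded, and otherwise a term of its chain containing its intersection with $Y$. We claim that $D=Q'\sm Y$ is $d$-linked. We may assume that $Q=Q'\cap Y^0$ is empty or a term of the chain.

Take at most $d$ vertices of $\partial D$. Those not in $\partial Q'$ lie in $\partial Y$. From each of these follow its path until it first meets $\partial Q'\cup\partial Q$. The paths meet $\partial Y$, and hence $D$, only in their first vertices. Extend those not ending in $\partial Q'$ through the solid set $Q$ to finished vertices not used so far, avoiding the rest of $\partial Q$. Now every chosen vertex is joined to its own vertex of $\partial Q'$, and we continue along an access to $\partial Q'$. This proves the claim. With $Y=Y^0=Q_j$, the same argument shows that each $Q_{j+1}\sm Q_j$ is $d$-linked.

The cells meeting $B$ lie in one component $K$ of $Y$. The other components group into pieces, since $Y$ is linked. So the cells outside $K$ are partitioned into available pieces, of which each bounded set meets finitely many. Let $T$ be their union. The set $S=\partial K\sm Z$ starts disjoint rays in $T$.

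\medskip\noindent\emph{Step 5: the sweep.}
Let $\Theta$ be the incidence graph between $K$ and these pieces on one side, and their boundary vertices on the other. It is connected, locally finite and one-ended. Exhaust it by finite connected sets $V_n$ that contain $K$ and $Z$ and have connected complements.

Apply (D) to cores of $K$ and of sufficiently many pieces, to the accesses defining their cyclic orders, and to one ray far out. Contract the cores. This gives a plane drawing of $\Theta$ with $\Theta-V_n$ contracted to a vertex $\infty$. Each piece in $V_n$ has its cyclic order, and $K$ sees $Z$ and then $S$ in lane order. The far ray and an arc outside the disc give a curve from $\infty$ to $Z$ that crosses nothing.

For each $n$ there are finitely many such drawings up to homeomorphism, and each induces one for $n-1$. By K\H onig's lemma we can choose them compatibly. Cutting along the curve and through $K$, we obtain a drawing of $\Theta-K-Z$ in the upper half-plane without accumulation points, with $S$ on the boundary in order.

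Put this drawing in general position, with the edges of each piece leaving it upwards, and sweep a horizontal line across it. Each edge crossing the line is an entry for its end in $\Lambda$. At a piece we insert it. At a local minimum of an edge we insert a cup, and at a local maximum we cap. At a vertex of $\Lambda$ we identify the arriving entries, or insert a new vertex if there are none, and duplicate or delete entries as needed. This constructs $T$ from $S$.
\end{proof}

\head{Using the well-quasi-ordering.}
For societies write $P\le P'$ if $P$ has a model in $P'$ in which the branch sets of the roots contain roots of $P'$, in the same cyclic order.

\begin{lem}\label{societies}
The connected locally finite societies with at least one root, no cross and no $\Kinf$-minor are well-quasi-ordered by $\le$.
\end{lem}

\begin{proof}
To each society in a given sequence, with roots $x_1,\dots,x_w$, add a marked cycle $y_1\dots y_{3w}$, the \emph{rim}. Join $x_i$ to $y_{3i-2},y_{3i-1},y_{3i}$. No two disjoint paths join crossing pairs of rim vertices, since cutting them at the rim would give a cross in the society. Attach markers chosen by Lemma~\ref{marker} for the disjoint union of these graphs. By (ii) we may assume that each resulting graph is a minor of the next.

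Consider two consecutive societies $P,P'$. By Lemma~\ref{marks}, the branch set $D_i$ of $y_i$ contains a rim vertex $b_i$. Consecutive $D_i$ are adjacent and no two disjoint paths cross. So for every choice of the $b_i$, these vertices appear in cyclic order or its reverse.

The model of $P$ is connected and adjacent to all $D_i$. If it contained a rim vertex between $b_i$ and $b_{i+1}$, then a path from that vertex to $b_{i+2}$ would cross a $b_i$--$b_{i+1}$ path in $D_i\cup D_{i+1}$. So it avoids the rim. It does not lie in a marker, as three disjoint sets $D_i$ join it to the rim. Hence it lies in $P'$.

Extend the branch set of $x_i$ through $D_{3i}$ until just before it meets the rim. It then contains a root of $P'$. Thus $P\le P'$ up to reversing the order. Two reversals cancel, so two of the first three societies are related by $\le$.
\end{proof}

\begin{lem}\label{deep}
There is a $d$ such that in every lane of depth $d$, far out all pieces are available.
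\end{lem}

\begin{proof}
Suppose not. Then for each $d$ some lane of depth $d$ has a sequence of unavailable pieces tending to infinity. By (P1) and Lemma~\ref{societies} we may assume that this sequence is increasing; let $P_d$ be its first term. Again by Lemma~\ref{societies}, one of these terms $P$ satisfies $P\le P_d$ for infinitely many $d$.

Let $P$ have $w$ roots. For each such $d\ge w$, (P1) and Lemma~\ref{occur} show that some cyclic shift of $P$ is $(d-w)$-available. One shift works for infinitely many $d$. So $P$ is available, a contradiction.
\end{proof}

\begin{prop}\label{end}
The graph $G$ has infinitely many disjoint $H$-minors.
\end{prop}

\begin{proof}
We maintain a realisation with finitely many pending constructions, each working on its own interval of the list. We show how to start a new model of $H$. Doing this repeatedly, and advancing each pending construction by one step in between, proves the proposition. Let $d$ be as in Lemma~\ref{deep}, put $e=d+r$, and let there be $k$ strands at present.

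\medskip\noindent\emph{Making room.}
Let $h$ be large in terms of $k$ and $e$. Reroute the strands onto $W_1,\dots,W_k$. There are tails $\cS$ of $W_1,\dots,W_{2h}$ and a finite graph through which the strands can be continued, in order, onto any $k$ of these tails. Let $B$ be bounded, contain this graph and the used subgraph, and satisfy (R) for all subtuples of $\cS$.

Choose initial segments of $\cS$ that contain all its vertices in $B$ and end outside $B$. Delete $B$ and these segments, except for the set $A$ of their last vertices. In some $C_n$ beyond all this, take disjoint graphs $M_1,\dots,M_{2h}$, each a disjoint union of $2e+1$ copies. We claim that for some $j$ there are $h$ disjoint rays from $A$ avoiding $M_j$.

Otherwise, for each $j$ some set $Y_j$ of fewer than $h$ vertices meets all rays from $A$ that avoid $M_j$. By counting, there are $i\ne j$ with $Y_i\cap M_j=Y_j\cap M_i=\emptyset$. Some ray of $\cS$ avoids $Y_i\cup Y_j$ beyond $A$, so it meets $M_i\cup M_j$, say first in $M_i$. Continuing it inside $M_i$ gives a ray avoiding $M_j$ and $Y_j$, a contradiction.

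So some $h$ rays of $\cS$ have a rerouting $\cS'$ after $B$ that avoids $2e+1$ disjoint copies in $C_n$. By (R) it is ordered.

\medskip\noindent\emph{Choosing a copy.}
One of these copies, $M$, has the following property: each of its rays is the middle entry of an ordered tuple having one ray in each of the $2e+1$ copies. Otherwise take a counterexample from each copy, order them, and consider the middle one.

Such a choice of $2e$ other rays works for all rays of $M$ in the same gap of these $2e$ rays. By K\H onig's lemma, finitely many choices serve all rays of $M$. A chosen ray may be replaced by any ray in the same end of its copy, so we may take the chosen rays disjoint. Let $\cG$ consist of them and $\cS'$. Let $\Lambda_1,\dots,\Lambda_p$ be the gaps of $\cG$ that contain rays of $M$, taken in some $C_{n'}$ avoiding $B$. Pick a ray $Q_j$ in $M\cap\Lambda_j$.

A shortest path in $C_n$ from $M$ to $\cS'$ ends on some ray $S'_i$. By (R), replacing $S'_i$ in $\cS'$ by any $Q_j$ gives an equivalent tuple. Use (O1) to choose an ordering $O$ of $\cG\cup\{Q_1,\dots,Q_p\}$ that induces $\cS'$ apart from its outer entries. By (N), relative to $\cS'$ each $Q_j$ is next to $S'_i$ or among the first or last $r+1$ entries. As $h$ is large, there is a run of $2e+k$ entries of $\cS'$, in their original order and away from its first and last $r$ entries, with no $Q_j$ between them.

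If rotations are allowed, rotate $O$ so that it ends with the $e$-th entry of the run. In this case, and otherwise by (O3), each $Q_j$ has at least $e$ rays of $\cG$ on each side. So each $\Lambda_j$ is the gap of a lane of depth $d$. Continue the old strands onto the last $k$ rays of the run.

\medskip\noindent\emph{Starting the new model.}
By Lemma~\ref{deep} we can apply (P2) to each $\Lambda_j$. We get a constructible graph $T_j$, with initial set $S_j$ and rays $\cT_j$, that avoids the neighbours of $X_{n'}$. Remove from $M\cup\bigcup_j\Lambda_j$ the edges of each $T_j$ and the vertices of each $T_j-S_j$. What remains is bounded and avoids the old used subgraph and the old strands. Together with the $T_j$ it contains $M$.

Replace each $Q_j$ in $O$ by a ray of $\cT_j$, which keeps $O$ ordered, and apply (O1) to add the other rays of the $\cT_j$. By (N), no ray outside $\Lambda_j$ lies between two rays of $\cT_j$. By uniqueness, $\cT_j$ appears in its lane order. Discard the rays of $\cG$ other than the $k$ old strands. In the resulting ordered tuple, the old strands and each $\cT_j$ form intervals in the correct order. We add the bounded remainder to the scheme, and the constructions of the $T_j$ to the pending ones.
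\end{proof}

Proposition~\ref{end} contradicts the choice of $G$. So (ii) implies (i), and Theorem~\ref{main} is proved.

\end{document}
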